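# A short proof of the average cost of dual-pivot Quicksort with pivot sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nebel, Wild and Martínez proved that Yaroslavskiy's dual-pivot Quicksort, with pivots chosen as arbitrary order statistics of a fixed-size sample, has average cost asymptotic to $(a/\mathcal H)\,n\ln n$. Here $\mathcal H$ is a "discrete entropy", and $a$ is an explicit constant for each of four cost measures. We give an elementary proof, with error term $O(n)$. The subproblem sizes form a Pólya urn, and a single draw leaves the expected discrete entropy of the urn unchanged. This solves the cost recurrence. The first two draws from the same urn give $a$.

## 1. The theorem

Fix integers $t_1,t_2,t_3\ge0$, the sample size $k=t_1+t_2+t_3+2$, and a threshold $w\ge k-1$. Constants in $O(\cdot)$ may depend on these parameters. The input is a uniformly random permutation of $n$ distinct keys.

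*Generalized Yaroslavskiy Quicksort* [1] uses Insertionsort if $n\le w$. Otherwise it takes four steps.

1. Sort the keys in the $k$ *sample cells*, which are the first $t_1+t_2+1$ and the last $t_3+1$ cells. The pivots $P<Q$ are the sample keys of ranks $t_1+1$ and $t_1+t_2+2$. Every other key has *class* 1, 2 or 3, according as it is *small* (below $P$), *medium*, or *large* (above $Q$).

2. Partition the remaining $m=n-k$ *ordinary* keys, numbered $A[1..m]$, by the following loop.

   ```
   l ← 1;  i ← 1;  g ← m
   while i ≤ g:
       if A[i] < P:
           swap A[i], A[l];  l ← l+1
       else if A[i] ≥ Q:
           while A[g] > Q and i < g:  g ← g−1
           if A[g] ≥ P:  swap A[i], A[g]
           else:         swap A[i], A[g];  swap A[i], A[l];  l ← l+1
           g ← g−1
       i ← i+1
   ```

3. By $O(1)$ swaps, whose positions depend only on the class sizes, arrange the array as: small keys, $P$, medium keys, $Q$, large keys. The former sample keys become the first $t_1$ small keys, the first $t_2$ medium keys and the last $t_3$ large keys.

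4. Sort the three classes recursively.

In [1], the sample sort and Insertionsort skip keys already known to be in order. This does not change their output.

The four cost measures are key comparisons (C), swaps (S), scanned elements (SE) and executed Java Bytecode instructions (BC). The number of scanned elements is the total number of steps taken by the indices $l,i,g$. Bytecodes refer to the implementation in [3, Appendix C]. That implementation enters only through the instruction counts of five paths through the loop, which are given in Section 3.3 and discussed in the appendix.

Let $H_j=1+\frac12+\dots+\frac1j$, and put

$$
p_r=\frac{t_r+1}{k+1}\quad(r=1,2,3),\qquad
q_r=\frac{(t_r+1)(t_3+1)}{(k+1)(k+2)}\quad(r=1,2),
$$

$$
\mathcal H=\sum_{r=1}^3p_r\,(H_{k+1}-H_{t_r+1})>0 .
$$

**Theorem.** *In each of the four measures, the expected cost of the algorithm is*

$$
\frac{a}{\mathcal H}\,n\ln n+O(n),
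$$

*where $a$ is, respectively,*

$$
\begin{aligned}
a_{C}&=1+p_2+2q_1+q_2,\\
a_{S}&=p_1+q_1+q_2,\\
a_{SE}&=1+p_1,\\
a_{BC}&=10+13p_1+5p_2+11(q_1+q_2)+(p_1-q_1).
\end{aligned}
$$

These are the constants of the main theorem of [1], Theorem 4.1. For the last term, note that $p_1-q_1=\frac{(t_1+1)(t_1+t_2+3)}{(k+1)(k+2)}$. That theorem is stated with "$\sim$" in place of the error term.

## 2. Earlier proofs and what is new

**Earlier proofs.** The theorem is due to Nebel, Wild and Martínez [1], extending [2]. Their proof has two parts.

- They describe the cost of one partitioning step by hypergeometric variables with multinomial parameters, whose own parameters are Dirichlet distributed. They then compute the required mixed moments.
- They solve the recurrence with Roura's Continuous Master Theorem [4]. This requires a local limit law for the subproblem sizes, a Lipschitz error estimate, and a Beta integral with a logarithmic factor.

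Hennequin [5] had solved the recurrence earlier, using generating functions and Cauchy–Euler differential equations; see also [6]. The later analyses of multi-pivot Quicksort [7, 8] rely on the same tools. Renewal theory handles the related path length of split trees [9]. Without sampling, repeated differencing suffices [3].

Explaining the constant by entropy goes back to van Emden [10], and Wild [11] uses entropy bounds on a recurrence for inputs with equal keys. Arguments based on the potential $n\ln n$ need an approximation and an integral to reach $\mathcal H$.

**What is new.** The contribution is the proof. We replace the analytic solution of the recurrence by the exact identity (2) below, and we verify that identity for all $(t_1,t_2,t_3)$ by looking at one draw from an urn. We never compute the distribution of the subproblem sizes or of the partitioning cost. No integral, limit law, generating function or master theorem is used. The only asymptotic fact needed is $H_n=\ln n+O(1)$. I know of no earlier proof of the theorem along these lines.

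**Borrowed ideas.**

- The urn description of subproblem sizes is standard; see, for example, [12].
- The term $(n+1)H_{n+1}$ is familiar from exact Quicksort formulas such as those in [3].
- The quantity that we show to be conserved is the mean Shannon entropy of a Dirichlet vector [13]. Its conservation therefore also follows from the fact that posterior means are martingales. Grübel [12] uses such conditional expectations for binary search trees. We do not need this interpretation.
- The decomposition of the loop into five paths appears in [14].
- The observation that former sample keys land in the next sample is from [1].

None of these works is invoked in the argument below.

## 3. Proof

### 3.1 The recurrence

Each partitioning step removes two pivots, so there are $O(n)$ calls. Each call spends $O(1)$ outside its partitioning loop and its recursive calls. It therefore suffices to estimate $c_n$, the expected total cost of all partitioning loops. We have $c_n=0$ for $n\le w$.

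For $n>w$, let $T_n$ be the cost of the first loop. Let $J_1,J_2,J_3$ be the subproblem sizes, so that $J_1+J_2+J_3=n-2$. Then

$$
c_n=\mathbb E\,T_n+\sum_{r=1}^3\mathbb E\,c_{J_r}. \tag{1}
$$

To justify (1), condition on the input positions of the pivots and on the class of the key at every other position. Permuting the keys within a class preserves this information, so each class is in uniformly random order.

Suppose for a moment that step 1 only grouped the sample by class, keeping the input order within each class. Every move in steps 1–3 would then be determined by the conditioning, so each subarray would be a uniformly random permutation.

The true subarrays differ from these only in the order of the former sample keys. A recursive call either runs no loop at all, or has these keys in its sample cells and begins by sorting those cells. Their order therefore has no effect on any loop, and (1) follows.

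### 3.2 The urn and the key identity

Reveal the relative order of the keys one key at a time: first the sample, then the ordinary keys from left to right. The keys revealed so far cut the line into gaps, and the next key is equally likely to fall into each gap.

Once the sample is revealed, let $x_1,x_2,x_3$ count the gaps below $P$, between $P$ and $Q$, and above $Q$. Put $N=x_1+x_2+x_3$. The next key has class $r$ with probability $x_r/N$, and it then increases $x_r$ by one. This is Pólya's urn. It starts at $x_r=t_r+1$ with $N=k+1$, and ends at $x_r=J_r+1$ with $N=n+1$.

**Lemma 1.** *Let $f(x)=xH_x$. For every $n>w$,*

$$
f(n+1)=\mathcal H\cdot(n+1)+\sum_{r=1}^3\mathbb E\,f(J_r+1). \tag{2}
$$

*Proof.* Put

$$
D=f(N)-\sum_r f(x_r)=\sum_r x_r\,(H_N-H_{x_r}).
$$

Since $f(x+1)-f(x)=H_x+1$, the expected increase of $D$ in one draw, given the current state, is

$$
(H_N+1)-\sum_r\frac{x_r}{N}\,(H_{x_r}+1)=\frac DN .
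$$

So a draw multiplies $D$ by $(N+1)/N$ in expectation, and it multiplies $N$ by the same factor. Hence $\mathbb E[D/N]$ never changes. At the start, $D/N=\mathcal H$. At the end, therefore, $\mathbb E\,D=\mathcal H\cdot(n+1)$, which is (2). ∎

### 3.3 The cost of one loop

**Lemma 2.** *In each of the four measures, $\mathbb E\,T_n=an+O(1)$, with $a$ as in the Theorem.*

*Proof.* Let $I_r$ be the number of ordinary keys of class $r$. For $r=1,2$, let $Y_r$ be the number of class-$r$ keys that start in the last $I_3$ cells of $A[1..m]$.

At the start of each outer iteration, the cells left of $i$ hold non-large keys, the cells right of $g$ hold large keys, and the cells $i,\dots,g$ are untouched. At the end, the cells right of $g$ hold exactly the large keys. Thus $g$ steps over exactly the last $I_3$ cells and reads the original key of each.

The inner loop can stop with $i=g$ at most once, because the outer loop then ends. This case involves one large key and costs $O(1)$, so we ignore it. Every other key is handled in exactly one of the five events in the table below.

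The $Y_r$ class-$r$ keys read by $g$ are each exchanged with a large key read by $i$. The other small and medium keys are passed by $i$, and the other large keys are passed by $g$. This gives the frequencies. The costs are read from the code.

| Event | Frequency | C | S | SE | BC |
|---|---|---|---|---|---|
| $i$ passes a small key | $I_1-Y_1$ | 1 | 1 | 2 | 24 |
| $i$ passes a medium key | $I_2-Y_2$ | 2 | 0 | 1 | 15 |
| $g$ passes a large key | $I_3-Y_1-Y_2$ | 1 | 0 | 1 | 10 |
| large key at $i$, small key at $g$ | $Y_1$ | 4 | 2 | 3 | 44 |
| large key at $i$, medium key at $g$ | $Y_2$ | 4 | 1 | 2 | 36 |

Multiply costs by frequencies and use $I_1+I_2+I_3=m$. Up to $O(1)$, the cost $T_n$ equals

$$
\begin{aligned}
\text{C}:&\quad m+I_2+2Y_1+Y_2,\\
\text{S}:&\quad I_1+Y_1+Y_2,\\
\text{SE}:&\quad m+I_1,\\
\text{BC}:&\quad 10m+13I_1+5I_2+11(Y_1+Y_2)+(I_1-Y_1).
\end{aligned} \tag{3}
$$

In the urn, the first ordinary key has class $r$ with probability $p_r$. For $r=1,2$, the first two ordinary keys have classes $r$ and $3$, in that order, with probability $q_r$. The ordinary keys are in uniformly random order, so the same holds for any one position and any two distinct positions. Hence

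$$
\mathbb E\,I_r=mp_r,\qquad \mathbb E[I_rI_3]=m(m-1)q_r\qquad(r=1,2).
$$

Given $(I_1,I_2,I_3)$, each of the last $I_3$ cells starts with a class-$r$ key with probability $I_r/m$. So for $m\ge1$,

$$
\mathbb E\,Y_r=\mathbb E[I_3I_r/m]=(m-1)q_r .
$$

Taking expectations in (3), with $m=n-k$, proves the lemma. ∎

### 3.4 Conclusion

Let $e_n=c_n-\frac a{\mathcal H}f(n+1)$. Subtracting $a/\mathcal H$ times (2) from (1) gives

$$
e_n=\bigl(\mathbb E\,T_n-a(n+1)\bigr)+\sum_{r=1}^3\mathbb E\,e_{J_r}\qquad(n>w).
$$

By Lemma 2, there is a constant $B$ with $|\mathbb E\,T_n-a(n+1)|\le B$ for all $n>w$, and $|e_n|\le B$ for all $n\le w$. Then $|e_n|\le B(2n+1)$ for all $n$, by induction: for $n>w$,

$$
|e_n|\le B+B\,\mathbb E\sum_{r=1}^3(2J_r+1)=B+B(2n-1)\le B(2n+1).
$$

Therefore

$$
c_n=\frac a{\mathcal H}\,(n+1)H_{n+1}+O(n)=\frac a{\mathcal H}\,n\ln n+O(n).
$$

This proves the Theorem. ∎

## 4. Remarks

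**A numerical check.** For $t_1=t_2=t_3=1$ we have $p_r=\frac13$, $q_r=\frac2{21}$ and $\mathcal H=\frac{19}{20}$. The four leading coefficients are $\frac{680}{399}$, $\frac{220}{399}$, $\frac{80}{57}$ and $\frac{1100}{57}$, as in [1].

**Weaker assumptions on the partitioning cost.** Suppose only that $\mathbb E\,T_n=an+o(n)$. For each $\varepsilon>0$ there is a $B$ with $|\mathbb E\,T_n-a(n+1)|\le\varepsilon(n+1)+B$ for $n>w$, and $|e_n|\le B$ for $n\le w$. The same induction, using (2) once more, gives

$$
|e_n|\le\frac{\varepsilon}{\mathcal H}f(n+1)+B(2n+1).
$$

Hence $c_n=\frac a{\mathcal H}n\ln n+o(n\ln n)$. This recovers the general recurrence theorem [1, Theorem 6.2], which assumes the error $O(n^{1-\varepsilon})$.

**Any number of pivots.** The proof of Lemma 1 does not depend on the number of classes. With $d\ge1$ pivots, $\sum_r(2J_r+1)=2n+1-d\le2n$, so the induction in Section 3.4 also carries over.

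## Appendix: the five Bytecode costs

The proof works for any five constant event costs. The values in the BC column are data about a program. Below is the loop in Java, with the number of instructions for each line under the standard translation.

- Reading a local variable takes 1 instruction, and reading an array entry takes 3.
- Storing a computed value takes 1 more for a local variable, and 3 more for an array entry.
- A conditional branch, a jump and an increment take 1 each.

```java
while (i <= g) {                        // 3
  int x = A[i];                         // 4
  if (x < P) {                          // 3
    A[i] = A[l]; A[l] = x; l++;         // 12, including a jump
  } else if (x >= Q) {                  // 3
    while (A[g] > Q                     // 5
           && i < g) g--;               // 5, including a jump
    if (A[g] < P) {                     // 5
      A[i] = A[l]; A[l] = A[g]; l++;    // 14, including a jump
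    } else A[i] = A[g];                 // 6
    A[g] = x; g--;                      // 5
  }
  i++;                                  // 2, including a jump
}
```

Every outer iteration pays $3+4+3+2=12$. The five events therefore cost

$$
12+12=24,\qquad 12+3=15,\qquad 5+5=10,
$$

$$
15+5+5+14+5=44,\qquad 15+5+5+6+5=36 .
$$

This code is my rendering of the loop, and the counts were made on it rather than on the printed listing of [3, Appendix C]. They agree with the costs that [1] reports for that listing: regrouped as in (3), they give exactly the coefficients $10,13,5,11,1$ used there.
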